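\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\numberwithin{equation}{section}

\title{Czipszer's overlap problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We disprove Czipszer's conjecture on the overlap of a set of $n$ integers with its first $n$ translates. The constant that he conjectured to be $2/3$ is shown to exist and to lie between $0.6206$ and $9/14$. The lower bound improves the value $3/5$ of Katz and Schnitzer. It combines a Fourier inequality with a quadratic program that can be solved exactly.
\end{abstract}

\section{Introduction}

In 1966 Moser and Murdeshwar recorded a problem of Czipszer~\cite{MM}. Given a set $A$ of $n$ integers, shift it by each of $1,2,\ldots,n$ and count the elements that land outside $A$. How many can be guaranteed for the best shift? In other words, determine
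\[ M(n) = \min_{\substack{A \subset \Z \\ |A| = n}} \ \max_{1 \leq k \leq n} |(A+k) \setminus A|. \]
The set $A$ has fewer than $n^2/2$ positive differences, counted with multiplicity. Some $k \leq n$ therefore occurs fewer than $n/2$ times, and $M(n) > n/2$. In the other direction, if $n = 3q$ then the integers in $[0,2q) \cup [3q,4q)$ share at least $q$ elements with each of their first $n$ translates, so $M(n) \leq 2n/3$. These two bounds are due to Czipszer, who conjectured that the second gives the true size of $M(n)$. The conjecture is listed in Section C17 of Guy's \emph{Unsolved Problems in Number Theory}~\cite{G}; see also Finch's survey~\cite{F}.

In 1970 Katz and Schnitzer proved that $M(n) \geq 3n/5$ for $n \geq 26$~\cite{KS}. To our knowledge the estimates have since remained
\[ \frac{3}{5} \leq \liminf_{n \to \infty} \frac{M(n)}{n} \leq \limsup_{n \to \infty} \frac{M(n)}{n} \leq \frac{2}{3}. \]
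Moser and Murdeshwar considered a version of the problem for functions. Let $\F$ be the class of measurable $f \colon \R \to [0,1]$ with $\int f = 1$, and put
\begin{equation}\label{kappa} \kappa = 1 - \sup_{f \in \F} \ \min_{0 \leq t \leq 1} \int_{\R} f(x) f(x+t) \, dx. \end{equation}
The bounds available for this constant were $0.589 \leq \kappa \leq 2/3$; see~\cite{MM,F}, and~\cite{BS} for a recent proof of the lower one. We show that the two problems have the same constant, and that Czipszer's conjecture is false.

\begin{theorem}\label{T1} The ratio $M(n)/n$ converges to $\kappa$, and
\[ 0.6206 < \kappa \leq \frac{9}{14} = 0.6428\ldots. \]
For every $n \geq 1$ we have $\kappa n \leq M(n) < 9n/14 + 22$. In particular, $M(n) < 2n/3$ for all $n \geq 924$.
\end{theorem}

The conjecture already fails at $n = 14$, where $M(14) = 9$. We do not determine $\kappa$ exactly, but the interval known to contain it is now about a third of its previous length. Every step of the proof can be checked by hand.

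\section{Outline}

For an integrable function $f \colon \R \to [0,1]$ and a finite set $A \subset \Z$ we write
\[ \varphi_f(t) = \int_{\R} f(x)f(x+t) \, dx, \qquad r_A(k) = |A \cap (A+k)|. \]
For $f \in \F$ let $\gamma(f)$ be the minimum of $\varphi_f$ on $[0,1]$. Then
\[ \kappa = 1 - \sup_{f \in \F} \gamma(f), \qquad M(n) = n - \max_{|A| = n} \ \min_{1 \leq k \leq n} r_A(k). \]

A lower bound for $\kappa$ requires a reason why $\varphi_f$ cannot put nearly all of its mass evenly on $[-1,1]$. Fix $f \in \F$ and write $\gamma = \gamma(f)$. The function $\varphi_f$ is even and has integral $1$, so $\gamma \leq 1/2$. One way to do better is to use the nonnegativity of its Fourier transform, in the form
\begin{equation}\label{outcos} \int_{\R} (1 - \cos \theta t) \varphi_f(t) \, dt \leq 1. \end{equation}
Keeping only the range $|t| \leq 1$ gives $2\gamma(1 - \sin\theta/\theta) \leq 1$, and $\theta = 4.49$ gives $\gamma \leq 0.411$. This is the argument of R\'edei and R\'enyi~\cite{RR} and Leech~\cite{L} for difference bases, applied to functions by Barnard and Steinerberger~\cite{BS}. It makes no use of the condition $f \leq 1$.

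That condition forces $\varphi_f$ to have mass outside $[-1,1]$. For a set the reason is simple: if $x<y$ and both $x,x+n$ and $y,y+n$ are pairs in $A$, then $x,y+n$ is a pair at distance greater than $n$. For functions the same observation reads
\begin{equation}\label{outtail} \varphi_f(1+u) \geq \varphi_h(u), \quad \text{where} \quad h(x) = f(x)f(x+1). \end{equation}
Since $\int h \geq \gamma$, a comparison of masses gives $2\gamma + \gamma^2 \leq 1$, or $\gamma \leq \sqrt{2}-1$. Neither \eqref{outcos} nor \eqref{outtail} reaches the value $0.4$ in this way.

The two gains cannot simply be added. The weight in \eqref{outcos} vanishes at $t = 2\pi/\theta$, and the mass supplied by \eqref{outtail} might lie near that point. Our main observation is that this mass is described by another autocorrelation, $\varphi_h$, which cannot be concentrated near a single pair of nonzero points. Finding its least possible contribution to \eqref{outcos} is a quadratic program in $h$. After a change of variable the program is diagonalized by a shifted Fourier basis, and we can read off its optimum.

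Section~\ref{setup} proves \eqref{outcos} and \eqref{outtail} and relates sets to functions. Section~\ref{quadsec} solves the quadratic program and deduces the lower bound. Section~\ref{uppersec} gives the counterexample and finishes the proof of Theorem~\ref{T1}.

\section{Set up}\label{setup}

We begin with the constraints on $\varphi_f$, stated for functions of arbitrary mass, and then show that $\kappa$ governs $M(n)$.

\subsection{Properties of autocorrelations}

\begin{lemma}\label{basic} Let $f \colon \R \to [0,1]$ be integrable, with $\int f = m$. Then $\varphi_f$ is continuous, even and nonnegative, and $\int \varphi_f = m^2$. For every real $\xi$,
\[ \int_{\R} (1 - \cos \xi t) \varphi_f(t) \, dt \leq m^2. \]
\end{lemma}

\begin{proof} We have $f \in L^2(\R)$, and translation is continuous on $L^2(\R)$, so $\varphi_f$ is continuous. It is clearly even and nonnegative. For every bounded measurable $H$, Fubini's theorem gives
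\begin{equation}\label{fubini} \int_{\R} H(t) \varphi_f(t) \, dt = \int_{\R} \int_{\R} H(y-x) f(x) f(y) \, dx \, dy. \end{equation}
The choice $H = 1$ gives $\int \varphi_f = m^2$. The choice $H(t) = \cos \xi t$ gives
\[ \int_{\R} \cos(\xi t) \varphi_f(t) \, dt = \left| \int_{\R} e^{i \xi x} f(x) \, dx \right|^2 \geq 0. \]
Subtracting proves the inequality.
\end{proof}

\begin{lemma}\label{tail} Let $f \colon \R \to [0,1]$ be integrable, let $T > 0$, and put $h(x) = f(x)f(x+T)$. Then $\int h = \varphi_f(T)$, and $\varphi_f(T+u) \geq \varphi_h(u)$ for every real $u$.
\end{lemma}

\begin{proof} The first claim is the definition of $\varphi_f(T)$. Since $0 \leq f \leq 1$,
\[ h(x)h(x+u) = f(x)f(x+T)f(x+u)f(x+T+u) \leq f(x)f(x+T+u). \]
Integrating over $x$ gives the second.
\end{proof}

\subsection{Passing between sets and functions}

For a finite set $A \subset \Z$, let $F_A$ be the indicator function of $\bigcup_{a \in A} [a,a+1)$.

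\begin{lemma}\label{interp} The function $\varphi_{F_A}$ equals $r_A(k)$ at each integer $k$, and is linear between consecutive integers.
\end{lemma}

\begin{proof} The set of $x$ with $x \in [a,a+1)$ and $x+t \in [b,b+1)$ has measure $\max\{0,1-|t-(b-a)|\}$. Summing over $a,b \in A$ gives
\[ \varphi_{F_A}(t) = \sum_{k \in \Z} r_A(k) \max\{0,1-|t-k|\}. \qedhere \]
\end{proof}

The next proposition is the counterpart of Swinnerton-Dyer's theorem for Erd\H{o}s' minimum overlap problem~\cite{H}. We use random rounding, as has been done for related problems in~\cite{CRV,K}.

\begin{prop}\label{limit} We have $M(n) \geq \kappa n$ for all $n \geq 1$, and $M(n)/n \to \kappa$ as $n \to \infty$.
\end{prop}

\begin{proof} Let $|A| = n$ and put $f(x) = F_A(nx)$. Then $f \in \F$ and $\varphi_f(t) = \varphi_{F_A}(nt)/n$. By Lemma~\ref{interp}, and because $r_A(0) = n$ is the largest value of $r_A$,
\[ \frac{1}{n} \min_{1 \leq k \leq n} r_A(k) = \gamma(f) \leq 1 - \kappa. \]
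Hence $M(n) \geq \kappa n$.

For the converse, fix $f \in \F$ and $\varepsilon > 0$. For $j \in \Z$ let $p_j \in [0,1]$ be the mean of $f$ on $[j/n,(j+1)/n)$, and let $f_n$ be the step function equal to $p_j$ on this interval. Note that $\sum_j p_j = n$. The map $f \mapsto f_n$ is a contraction on $L^1(\R)$, and continuous functions of compact support are dense, so $\|f_n - f\|_1 \to 0$. As $f$ and $f_n$ are bounded by $1$, we have $|\varphi_{f_n} - \varphi_f| \leq 2\|f_n-f\|_1$ everywhere. Thus for large $n$,
\begin{equation}\label{means} \sum_{j \in \Z} p_j p_{j+k} = n \varphi_{f_n}(k/n) \geq (\gamma(f) - \varepsilon) n \quad \text{for all } 1 \leq k \leq n. \end{equation}

Let $X_j \in \{0,1\}$ be independent random variables with means $p_j$, and let $A = \{j : X_j = 1\}$. The size of $A$ has mean $n$ and variance at most $n$. By Chebyshev's inequality, it differs from $n$ by more than $\varepsilon n$ with probability at most $1/(\varepsilon^2 n)$.

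For $1 \leq k \leq n$, split the sum $r_A(k) = \sum_j X_jX_{j+k}$ into two parts according to the parity of $\lfloor j/k \rfloor$. Within one part the pairs $\{j,j+k\}$ are disjoint. Each part $Y$ is therefore a sum of independent $\{0,1\}$-valued variables, and $\E Y \leq n$. It follows that
\[ \E e^{-\varepsilon Y} \leq \exp\big( (e^{-\varepsilon}-1)\E Y \big) \leq \exp\big( -\varepsilon \E Y + \varepsilon^2 n/2 \big). \]
By Markov's inequality, $Y \leq \E Y - \varepsilon n$ has probability at most $e^{-\varepsilon^2 n/2}$. There are $2n$ parts in all, and $2ne^{-\varepsilon^2 n/2} + 1/(\varepsilon^2 n) < 1$ for large $n$. Together with \eqref{means}, this gives a set $A$ with
\[ \big| |A| - n \big| \leq \varepsilon n \quad \text{and} \quad r_A(k) \geq (\gamma(f) - 3\varepsilon) n \quad \text{for all } 1 \leq k \leq n. \]
Add or delete at most $\varepsilon n$ elements to make $|A| = n$. An addition does not decrease $r_A(k)$, and a deletion decreases it by at most $2$. So $M(n) \leq (1 - \gamma(f) + 5\varepsilon) n$ for all large $n$. Since $f$ and $\varepsilon$ were arbitrary, $\limsup M(n)/n \leq \kappa$.
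\end{proof}

\section{The quadratic program}\label{quadsec}

This section proves the lower bound in Theorem~\ref{T1}. Inserting Lemma~\ref{tail} into Lemma~\ref{basic} will lead to the following program, whose inputs are $m > 0$, $\xi > 0$ and $0 < \psi < \pi$.
\begin{align*}
\textsc{Minimize: } & \int_{\R} \int_{\R} \cos\big(\xi|x-y| + \psi\big) h(x) h(y) \, dx \, dy \\
\textsc{Subject to: } & h \geq 0, \quad \int_{\R} h(x) \, dx = m.
\end{align*}
The objective is not convex in $h$. However, in the coordinate that makes $h$ uniform it becomes a Hermitian form evaluated at a function of modulus one. We bound this form by its least eigenvalue, in the manner of Hurwitz's proof of the isoperimetric inequality. Nothing is lost, because the eigenfunctions also have modulus one.

\begin{lemma}\label{quad} The optimum of the above program is $-m^2 \sin\psi/(\pi - \psi)$.
\end{lemma}

\begin{proof} Let $h$ be feasible, and denote its objective value by $Q(h)$. For $0 < s < 1$ put
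\[ x(s) = \inf\Big\{ y : \int_{-\infty}^y h \geq ms \Big\}. \]
This function is nondecreasing, and it carries Lebesgue measure on $(0,1)$ to the measure with density $h/m$. Therefore
\begin{equation}\label{quantile} Q(h) = m^2 \int_0^1 \int_0^1 \cos\big( \xi |x(s) - x(s')| + \psi \big) \, ds' \, ds. \end{equation}

Define a bounded operator $S$ on the complex space $L^2(0,1)$ by
\[ (S\zeta)(s) = e^{i\psi} \int_0^s \zeta(s') \, ds' + e^{-i\psi} \int_s^1 \zeta(s') \, ds', \]
and take $\zeta(s) = e^{-i\xi x(s)}$. Expand $\langle S\zeta,\zeta \rangle = \int_0^1 (S\zeta)(s) \overline{\zeta(s)} \, ds$ as a double integral. Since $x$ is nondecreasing, the integrand is $e^{i(\xi|x(s)-x(s')| + \psi)}$ when $s' < s$, and is the complex conjugate of this when $s' > s$. The imaginary parts cancel on exchanging $s$ and $s'$. Comparing with \eqref{quantile} gives
\begin{equation}\label{form} Q(h) = m^2 \langle S\zeta,\zeta \rangle, \qquad \|\zeta\|_2 = 1. \end{equation}

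For $j \in \Z$ let $\omega_j = 2\psi + 2\pi j$, which is nonzero, and let $e_j(s) = e^{i\omega_j s}$. These functions are the standard Fourier basis multiplied by $e^{2i\psi s}$, so they form an orthonormal basis of $L^2(0,1)$. Using $e^{-i\psi}e^{i\omega_j} = e^{i\psi}$, we find
\[ Se_j = \frac{e^{i\psi}(e_j - 1) + e^{-i\psi}(e^{i\omega_j} - e_j)}{i\omega_j} = \frac{\sin\psi}{\psi + \pi j} \, e_j. \]
The eigenvalue is positive for $j \geq 0$. Among the negative values of $j$ it is least at $j = -1$. Hence
\[ \langle S\zeta,\zeta \rangle = \sum_{j \in \Z} \frac{\sin\psi}{\psi + \pi j} \, |\langle \zeta,e_j \rangle|^2 \geq -\frac{\sin\psi}{\pi - \psi}, \]
and \eqref{form} gives the required lower bound on $Q(h)$.

For equality, let $h$ be constant on $[0,2(\pi-\psi)/\xi]$ and zero elsewhere. Then $x(s) = 2(\pi-\psi)s/\xi$, so $\zeta = e_{-1}$.
\end{proof}

We can now use \eqref{outcos} and \eqref{outtail} at the same time.

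\begin{prop}\label{mainineq} Let $f \colon \R \to [0,1]$ be integrable. Suppose that $T > 0$, $\gamma \geq 0$, and $\varphi_f(t) \geq \gamma$ for all $0 \leq t \leq T$. Then for every $\pi < \theta < 2\pi$,
\[ \Big( \int_{\R} f \Big)^2 \geq 2\Big( 1 - \frac{\sin\theta}{\theta} \Big) \gamma T + \Big( 1 + \frac{\sin\theta}{2\pi - \theta} \Big) \gamma^2. \]
\end{prop}

\begin{proof} We may assume that $\gamma > 0$. Put $\xi = \theta/T$ and $\psi = \theta - \pi$. By Lemma~\ref{basic}, the left side is at least $I_1 + I_2$, where $I_1$ and $I_2$ are the integrals of $(1 - \cos\xi t)\varphi_f(t)$ over $|t| \leq T$ and $|t| > T$ respectively. The weight $1 - \cos\xi t$ is nonnegative, so
\[ I_1 \geq \gamma \int_{-T}^{T} (1 - \cos\xi t) \, dt = 2\Big( 1 - \frac{\sin\theta}{\theta} \Big) \gamma T. \]

Let $h(x) = f(x)f(x+T)$ and $m = \int h$. By Lemma~\ref{tail} we have $m \geq \gamma$. We also have $\cos(\xi(T+u)) = -\cos(\xi u + \psi)$. Applying Lemma~\ref{tail} again, and then \eqref{fubini} with $h$ in place of $f$,
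\begin{align*}
I_2 &= 2\int_0^\infty \big( 1 + \cos(\xi u + \psi) \big) \varphi_f(T+u) \, du \\
&\geq \int_{\R} \big( 1 + \cos(\xi |u| + \psi) \big) \varphi_h(u) \, du \\
&= m^2 + \int_{\R} \int_{\R} \cos\big( \xi|x-y| + \psi \big) h(x)h(y) \, dx \, dy.
\end{align*}
Lemma~\ref{quad} now gives
\[ I_2 \geq \Big( 1 - \frac{\sin\psi}{\pi - \psi} \Big) m^2 \geq \Big( 1 + \frac{\sin\theta}{2\pi - \theta} \Big) \gamma^2. \]
In the last step we used that the coefficient is positive, because $\sin\psi = \sin(\pi - \psi) < \pi - \psi$. Adding the bounds for $I_1$ and $I_2$ completes the proof.
\end{proof}

Apply Proposition~\ref{mainineq} to $f \in \F$, with $T = 1$, $\gamma = \gamma(f)$ and $\theta = 4\pi/3$. Writing $\sigma = 3\sqrt{3}/(4\pi) = 0.41349\ldots$, we obtain
\begin{equation}\label{final} (2 + \sigma)\gamma + (1 - \sigma)\gamma^2 \leq 1. \end{equation}
The left side is increasing for $\gamma \geq 0$, and can be written as $2\gamma + \gamma^2 + \sigma\gamma(1-\gamma)$. At $\gamma = 0.3794$ it exceeds
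\[ 0.7588 + 0.14394 + 0.4134 \cdot 0.23545 > 1.00007. \]
The positive root of the equation corresponding to \eqref{final} is therefore less than $0.3794$. Solving for this root gives
\begin{equation}\label{lower} \kappa \geq 1 - \frac{2}{2 + \sigma + \sqrt{8 + \sigma^2}} > 0.6206. \end{equation}

\section{The counterexample}\label{uppersec}

By Proposition~\ref{limit}, the asymptotic form of Czipszer's conjecture fails as soon as there is one set $A$ with $r_A(k) > |A|/3$ for all $1 \leq k \leq |A|$. We use the $14$-element set
\begin{equation}\label{theset} A = \{0,1,2,\ 7,8,\ 11,12,13,14,15,16,\ 21,\ 24,25\}. \end{equation}

\begin{prop}\label{example} The set \eqref{theset} satisfies $r_A(k) \geq 5$ for all $1 \leq k \leq 14$. Moreover, $M(n) < 9n/14 + 22$ for all $n \geq 1$.
\end{prop}

\begin{proof} For each $k$, Table~\ref{pairs} lists five elements $a \in A$ such that $a + k \in A$. This proves the first claim.

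For a positive integer $q$ let
\[ A_q = \{ qa + j : a \in A, \ 0 \leq j < q \}. \]
Then $|A_q| = 14q$ and $F_{A_q}(x) = F_A(x/q)$. Lemma~\ref{interp}, applied to both $A_q$ and $A$, gives
\[ r_{A_q}(k) = q \, \varphi_{F_A}(k/q) \geq 5q \quad \text{for all } 1 \leq k \leq 14q. \]
Write $n = 14q - d$ with $0 \leq d \leq 13$, and delete any $d$ elements of $A_q$. The remaining set has $n$ elements and shares at least $5q - 2d$ of them with each of its first $n$ translates. Hence
\[ M(n) \leq n - 5q + 2d = \frac{9n + 23d}{14} < \frac{9n}{14} + 22. \qedhere \]
\end{proof}

\renewcommand{\arraystretch}{1.3}

\begin{table}[h!] \centering
\begin{tabular}{| c | l || c | l |}
\hline
$k$ & Values of $a$ & $k$ & Values of $a$ \\
\hline
\hline
1 & $0,1,7,11,12$ & 8 & $0,7,8,13,16$ \\
\hline
2 & $0,11,12,13,14$ & 9 & $2,7,12,15,16$ \\
\hline
3 & $8,11,12,13,21$ & 10 & $1,2,11,14,15$ \\
\hline
4 & $7,8,11,12,21$ & 11 & $0,1,2,13,14$ \\
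\hline
5 & $2,7,8,11,16$ & 12 & $0,1,2,12,13$ \\
\hline
6 & $1,2,7,8,15$ & 13 & $0,1,2,8,11$ \\
\hline
7 & $0,1,7,8,14$ & 14 & $0,1,2,7,11$ \\
\hline
\end{tabular}
\caption{Five pairs $a,a+k$ in the set \eqref{theset} for each shift $k$}
\label{pairs}
\end{table}

\begin{proof}[Proof of Theorem~\ref{T1}] Proposition~\ref{limit} gives the convergence of $M(n)/n$ and the bound $M(n) \geq \kappa n$. The lower bound on $\kappa$ is \eqref{lower}. Proposition~\ref{example} gives $M(n) < 9n/14 + 22$, and hence $\kappa \leq 9/14$. Finally, $2/3 - 9/14 = 1/42$, so $M(n) < 2n/3$ whenever $n \geq 22 \cdot 42 = 924$.
\end{proof}

The set \eqref{theset} shows that $M(14) \leq 9$, while Theorem~\ref{T1} gives $M(14) > 8.68$. Thus $M(14) = 9$, as stated in the introduction.

\section{Concluding remarks}

Proposition~\ref{mainineq} applies to any range of shifts. Suppose that each of $1,\ldots,N$ has at least $g$ representations as a difference of two elements of a finite set $A \subset \Z$. Taking $f = F_A$, $T = N$ and $\theta = 4.49$ gives
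\[ |A|^2 \geq 2.434 \, gN + 0.45 \, g^2. \]
The first term is the one given by Leech's method; see Kravitz~\cite{K} for a study of such sets. The second term matters when $g$ is comparable to $N$. When $g = 1$ it is negligible, and in that case Bernshteyn and Tait have shown that Leech's constant is not optimal~\cite{BT}.

The exact value of $\kappa$ remains open, and we do not expect either bound in Theorem~\ref{T1} to be sharp. Numerically, varying $\theta$ changes \eqref{lower} only in the fourth decimal place. Since Lemma~\ref{quad} is an equality, a substantial gain on that side is likely to need constraints beyond Lemmas~\ref{basic} and~\ref{tail}. On the other side, we have $\kappa = \inf_n M(n)/n$ by Proposition~\ref{limit}, so any better finite example improves the upper bound immediately. We have not determined whether $14$ is the least $n$ with $M(n) < 2n/3$. By Theorem~\ref{T1}, the only smaller candidates are $n = 8$ and $n = 11$.

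\end{document}
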